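\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\def\ph2{{\it p}-H$_2$}
\def\od2{{\it o}-D$_2$}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Tr}{\mathop{\rm Tr}}

\begin{document}
\title{Superfluidity, symmetry, and quantum melting of hydrogen clusters of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive bounds on the superfluid fraction $\rho_S$ of a cluster of $N$ bosons, valid for every $N\ge3$ and every rotationally invariant interaction. Any \ph2 cluster held within a radius $R_c$ is more than 99\% superfluid at $T\le 2.6$ K\AA$^2/(NR_c^2)$. The underlying inequality is sharp, and the resulting scale $N^{-5/3}$ cannot be improved for compact clusters of nonspherical shape. For solid clusters we obtain the whole curve $\rho_S(T)$, with explicit error bounds. It is fixed by the inertia tensor and the point group, and icosahedral symmetry raises the crossover temperature eighteenfold. Quantum melting is proved in a solvable model, where it is driven by the rotational entropy of the solid. Bose statistics raises the melting temperature of this model by a factor $2N/3$.
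\end{abstract}
\maketitle

\section{INTRODUCTION}
Molecular hydrogen was proposed as a superfluid more than fifty years ago \cite{ginzburg}. The bulk crystallizes too early for this to happen, and attention has turned to small clusters of {\it para}-hydrogen (\ph2) and {\it ortho}-deuterium (\od2). The rotational spectra of dopant molecules indicate that such clusters do have a superfluid response \cite{expt}.

What is known about pristine clusters comes mostly from Path Integral Monte Carlo simulations, beginning with Ref.~\cite{sck}. Mezzacapo and Boninsegni \cite{mb07} surveyed $N\le40$ at $T\ge0.5$ K. They found a significant superfluid fraction up to $N=27$ for \ph2, and up to $N=14$ for \od2. They also found {\it quantum melting}: some clusters are solid and normal when warm, and liquid and superfluid when cold. Khairallah {\it et al.} \cite{khairallah} reported superfluidity at selected sizes up to $N=36$. Later, (\ph2)$_{26}$ was found to be both solid and fully superfluid at 0.125 K, and it was suggested that larger clusters might behave similarly at lower $T$ \cite{mb11}.

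Less is known analytically. It is recognized that $\rho_S\to1$ as $T\to0$ in a finite system with an isolated ground state of zero angular momentum \cite{yan}. This gives no temperature at which the limit is approached. The rigid rotor scale $\hbar^2/I$ was discussed in Ref.~\cite{mb11}, as an order of magnitude. We know of no bound that establishes it for an interacting, deformable cluster.

The aim of this paper is to replace the list of superfluid sizes with statements that hold for all sizes. Our main result, Theorem~\ref{t1}, gives an explicit temperature below which any cluster is superfluid. It applies to the Hamiltonian of Ref.~\cite{mb07}, with no assumption about structure. Theorem~\ref{t2} is a converse in terms of the shape of the cluster. Theorem~\ref{t3} determines the response of solid clusters, and Theorem~\ref{t4} establishes quantum melting in a model.

Section~\ref{method} defines the model and the quantities of interest. Section~\ref{results} treats general clusters first and solid ones next. Section~\ref{concl} summarizes what is and is not proved.

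\section{METHODOLOGY}
\label{method}
We consider $N\ge3$ spinless bosons with Hamiltonian
\begin{equation}
H=-\lambda\nabla^2+V(\mathbf R),
\end{equation}
where $\lambda=12.031$ K\AA$^2$ for \ph2 and half as much for \od2. The center of mass is removed, so $\mathbf R=(\mathbf r_1,\dots,\mathbf r_N)$ satisfies $\sum_i\mathbf r_i=0$, and $\nabla$ is the gradient in this Euclidean space.

A Gibbs state requires a container. We impose Dirichlet conditions on a bounded open set $\Omega$, for example the cavity $r_i<R_c$. Both $\Omega$ and $V$ are invariant under rotations and permutations, and $V$ is continuous on $\Omega$ and bounded below. This covers the Silvera--Goldman and Buck potentials, hard cores, and many-body forces.

We set $\beta=1/T$ and define
\begin{equation}
Q=\sum_i r_i^2,\qquad J_{ab}=\sum_i(r_i^2\delta_{ab}-r_{ia}r_{ib}).
\end{equation}
Thus $J$ is the inertia tensor divided by the molecular mass, with $\tr J=2Q$ and $0\le J\le Q$. Let $Z_L$ be the partition function of the states with total angular momentum $L$ and a fixed projection, so that $Z=\sum_L(2L+1)Z_L$. Thermal averages are written $\av{\cdot}$, and averages over the $L=0$ states alone are written $\av{\cdot}_0$.

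The superfluid fraction is the one measured by the area estimator. Expanding the free energy to second order in the angular velocity gives its two standard forms \cite{area,yan},
\begin{equation}
\rho_S=\frac{3T\av{A^2}}{\lambda\av Q}=1-\frac{\lambda\av{\mathbf L^2}}{T\av Q},
\label{rho}
\end{equation}
where $A$ is the projected area of the paths.

Let $S_a$ be the spin-$L$ matrices and $D(g)$ the corresponding rotation matrices. We shall compare the cluster with a rigid top, described by
\begin{equation}
h_L(J)=\sum_{ab}(J^{-1})_{ab}S_aS_b,\quad z_L(J)=\tr e^{-\beta\lambda h_L(J)} .
\end{equation}
If $J_{\max}$ is the largest eigenvalue of $J$, then
\begin{equation}
h_L(J)\ge L(L+1)/J_{\max}\ge L(L+1)/Q .
\label{hl}
\end{equation}

\section{RESULTS}
\label{results}
\subsection{Clusters of arbitrary size}

\subsubsection{Energetics}
We first isolate the rotational kinetic energy, using the gauge field of Guichardet \cite{gauge}. A multiplet of angular momentum $L$ is a permutation symmetric function $\Psi:\Omega\to\mathbb C^{2L+1}$ with $\Psi(g\mathbf R)=D(g)\Psi(\mathbf R)$ for all rotations $g$.

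The vector fields $\xi_a=(\mathbf e_a\times\mathbf r_i)_i$ generate rotations. They satisfy $\xi_a\cdot\xi_b=J_{ab}$ and $\xi_a\cdot\nabla\Psi=-iS_a\Psi$. The projection of $\nabla\Psi$ on their span is therefore $-i\mathcal A\Psi$, where
\[
\mathcal A=\sum_{ab}\xi_a(J^{-1})_{ab}S_b .
\]
This projection has squared norm $\Psi^\dagger h_L\Psi$. By Pythagoras' theorem,
\begin{equation}
|\nabla\Psi|^2=|(\nabla+i\mathcal A)\Psi|^2+\Psi^\dagger h_L(J)\Psi .
\label{split}
\end{equation}
The matrix $J$ is singular only for collinear configurations. These form a set of codimension $2N-4\ge2$ and zero capacity, so we may delete them from $\Omega$ without changing $H$.

Since $\mathcal A$ is Hermitian, the first term in Eq.~(\ref{split}) is at least $|\nabla|\Psi||^2$. Every level of angular momentum $L$ therefore lies at least $\lambda L(L+1)/J_*$ above the ground state energy $E_0$, where $J_*=\sup_\Omega J_{\max}$. This is a quantum form of Sundman's inequality. With Eq.~(\ref{rho}) it gives
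\begin{equation}
1-\rho_S\le\frac{J_*}{\av Q}\,\frac{\av H-E_0}{T}.
\label{heat}
\end{equation}
Hence a compact cluster whose total thermal energy is much smaller than $T$ is superfluid. To obtain a temperature without knowing that energy, we must also control the number of levels.

\subsubsection{Superfluidity}
Define
\begin{align}
F(t)&=t\sum_{L\ge1}(2L+1)^2L(L+1)e^{-tL(L+1)}\nonumber\\
&=18te^{-2t}+150te^{-6t}+\cdots .
\end{align}

\begin{theorem}
\label{t1}
For all $N\ge3$, $V$, $T$ and $L$,
\begin{equation}
Z_L\le Z_0\,\av{z_L(J)}_0 .
\label{dom}
\end{equation}
Consequently,
\begin{equation}
\rho_S\ge1-\frac{\av{Q\,F(\lambda/TQ)}}{\av Q}.
\label{low}
\end{equation}
In a cavity of radius $R_c$, in particular,
\begin{equation}
\begin{aligned}
\rho_S&>0.9&&\text{if}\quad T\le\lambda/(3.2\,NR_c^2),\\
\rho_S&>0.99&&\text{if}\quad T\le\lambda/(4.5\,NR_c^2).
\end{aligned}
\label{cav}
\end{equation}
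\end{theorem}

{\it Proof.} Let $H^{\mathcal A}=-\lambda(\nabla+i\mathcal A)^2+V$ act on all $\mathbb C^{2L+1}$-valued functions on $\Omega$, with Dirichlet conditions. For $\sigma=(g,\pi)\in SO(3)\times S_N$, let $(U_\sigma\Psi)(\mathbf R)=D(g)\Psi(\sigma^{-1}\mathbf R)$. Then $\Pi=\int d\sigma\,U_\sigma$, with normalized Haar measure, projects on the multiplets. Both $H^{\mathcal A}$ and $h_L$ commute with $U_\sigma$.

Let $h^c=\min(h_L,c)$, defined through the eigenvalues of $h_L$. By Eq.~(\ref{split}), $H\ge H^{\mathcal A}+\lambda h^c$ on the range of $\Pi$. The min-max principle and the Golden--Thompson inequality, $\Tr e^{-X-Y}\le\Tr e^{-X}e^{-Y}$ \cite{gt}, give
\begin{align*}
Z_L&\le\Tr\big(\Pi\,e^{-\beta H^{\mathcal A}}e^{-\beta\lambda h^c}\big)\\
&=\int\! d\sigma\, d\mathbf R\,\tr\big[D(g)K^{\mathcal A}(\sigma^{-1}\mathbf R,\mathbf R)e^{-\beta\lambda h^c(\mathbf R)}\big],
\end{align*}
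where $K^{\mathcal A}$ is the kernel of $e^{-\beta H^{\mathcal A}}$.

Let $K$ be the scalar kernel of $e^{-\beta H}$ for labeled molecules. The path integral for $K^{\mathcal A}$ is that for $K$, with each path multiplied by a unitary matrix. Hence $\|K^{\mathcal A}\|\le K$ pointwise, which is the diamagnetic inequality \cite{hsu}. Since $|\tr XY|\le\|X\|\tr Y$ for $Y\ge0$,
\[
Z_L\le\int d\mathbf R\Big[\int d\sigma\,K(\sigma^{-1}\mathbf R,\mathbf R)\Big]\tr e^{-\beta\lambda h^c(\mathbf R)} .
\]
The bracket is the diagonal of $e^{-\beta H}$ restricted to Bose states with $L=0$. Letting $c\to\infty$ proves Eq.~(\ref{dom}).

For any function $u(\mathbf R)\ge0$ we have $Z_0\av u_0\le Z\av u$. With Eq.~(\ref{hl}), it follows that
\[
Z_L/Z\le\av{z_L}\le(2L+1)\av{e^{-\beta\lambda L(L+1)/Q}} .
\]
Multiplying by $(2L+1)L(L+1)$, summing over $L$ and using Eq.~(\ref{rho}) gives Eq.~(\ref{low}).

Finally, $Q\le NR_c^2$ in the cavity, and each term of $F$ decreases for $t\ge1/2$. Since $F(3.2)<0.1$ and $F(4.5)<0.01$, Eq.~(\ref{cav}) follows. $\square$

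Heat kernel comparisons of a related kind are known for Riemannian fibrations \cite{besson}. In the present problem the fibers are tops whose inertia tensor fluctuates, and Eq.~(\ref{dom}) averages over those fluctuations.

As an example, take $R_c=3N^{1/3}$ \AA, which allows about three times the volume of the bulk solid. Then {\it every} \ph2 cluster has $\rho_S>0.9$ at $T\le0.41\,N^{-5/3}$ K, and every \od2 cluster at $T\le0.20\,N^{-5/3}$ K. There is no largest superfluid cluster. For a roomier container one should use Eq.~(\ref{low}), which involves only the actual distribution of $Q$.

Equation (\ref{dom}) also has a sharp form for $\av{\mathbf L^2}$. Put
\[
\bar m=\frac{\sum_L(2L+1)L(L+1)\av{z_L}_0}{\sum_L(2L+1)\av{z_L}_0}.
\]
If $\bar m\le2$, then
\begin{equation}
\rho_S\ge1-\lambda\bar m/(T\av Q).
\label{sharp}
\end{equation}
Indeed, in $\sum_L(2L+1)[L(L+1)-\bar m]Z_L/Z_0$ the coefficients with $L\ge1$ are nonnegative. Replacing $Z_L/Z_0$ by $\av{z_L}_0$ can only increase this sum, and makes it zero. Thus $\av{\mathbf L^2}\le\bar m$.

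Theorem~\ref{t3} will show that Eqs.~(\ref{dom}) and (\ref{sharp}) become equalities for a rigid cluster without symmetry. In this sense, neither deformations nor exchanges can make a cluster less superfluid than a rigid body.

\subsubsection{Structure}
Leggett's upper bound on $\rho_S$ rests on a modulated density \cite{leggett}. It gives nothing for a freely rotating cluster, whose mean density is isotropic. We use instead a measure of the instantaneous shape.

Let $f=(f_1,\dots,f_{2\ell+1})$ be real, permutation symmetric functions, smooth on the closure of $\Omega$. Let them transform under rotations by the orthogonal representation of spin $\ell\ge1$. Write $\Lambda=\ell(\ell+1)$, $\partial_a=\xi_a\cdot\nabla$ and $M_{ab}=\partial_af\cdot\partial_bf$, so that $\tr M=\Lambda|f|^2$. With $\mu=\sup_\Omega\|M\|$, define
\[
J_f=\frac{\Lambda\av{|f|^2}}{\av{|\nabla f|^2}},\qquad\kappa=\frac{\Lambda\av{|f|^2}}{3\mu}.
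\]
Only equal-time averages enter these quantities.

\begin{theorem}
\label{t2}
For all $N\ge3$, $V$ and $T$,
\begin{equation}
\rho_S\le1-\kappa\,\frac{J_f-\Lambda\lambda/2T}{\tfrac23\av Q}.
\label{up}
\end{equation}
\end{theorem}

{\it Proof.} With $L_a=-i\partial_a$, introduce the Hermitian operators
\[
C_\alpha=\tfrac12\sum_a\{\partial_af_\alpha,L_a\}=\sum_a(\partial_af_\alpha)L_a+\tfrac i2\Lambda f_\alpha .
\]
They satisfy $\sum_\alpha[C_\alpha,f_\alpha]=-i\Lambda|f|^2$. Bogoliubov's inequality \cite{mw} reads
\[
|\av{[C_\alpha,f_\alpha]}|^2\le\beta\av{C_\alpha^2}\av{[f_\alpha,[H,f_\alpha]]},
\]
and the double commutator equals $2\lambda|\nabla f_\alpha|^2$. Summing over $\alpha$ with the Cauchy--Schwarz inequality gives
\[
\Lambda^2\av{|f|^2}^2\le2\lambda\beta\av{|\nabla f|^2}\sum_\alpha\av{C_\alpha^2}.
\]
Because $|f|^2$ is a scalar, $f\cdot\partial_af=0$. The cross terms therefore cancel in
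\[
\sum_\alpha|C_\alpha\psi|^2=\sum_{ab}M_{ab}(L_a\psi)^*L_b\psi+\tfrac14\Lambda^2|f|^2|\psi|^2 .
\]
Hence $\sum_\alpha\av{C_\alpha^2}\le\mu\av{\mathbf L^2}+\Lambda^2\av{|f|^2}/4$. Solving for $\av{\mathbf L^2}$ and using Eq.~(\ref{rho}) gives Eq.~(\ref{up}). $\square$

In a cavity, let $f$ be the mass multipole of order $\ell\ge2$, normalized so that
\[
|f|^2=\sum_{ij}r_i^\ell r_j^\ell P_\ell(\cos\theta_{ij}).
\]
The number $s^2=\av{|f|^2}/(NR_c^\ell)^2$ measures the departure from a spherical shape. We have $|f|\le NR_c^\ell$, and applying the Laplacian to $r^{2\ell}$ shows that $|\nabla f|^2\le\ell(2\ell+1)NR_c^{2\ell-2}$. These give $\kappa\ge s^2/3$ and $J_f\ge s^2NR_c^2/2$, whence
\begin{equation}
\rho_S\le1-\frac{s^4}8\quad\text{if}\quad T\ge\frac{2\Lambda\lambda}{s^2NR_c^2}.
\label{shape}
\end{equation}

Now let $N\to\infty$ with $R_c\propto N^{1/3}$. If $TN^{5/3}\to0$, then $\rho_S\to1$ by Theorem~\ref{t1}. If $TN^{5/3}\to\infty$, and $s$ stays away from zero for some fixed $\ell$, then $\rho_S$ stays away from 1. The latter hypothesis describes a faceted crystallite. For such clusters, complete superfluidity sets in precisely on the scale $N^{-5/3}$.

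\subsection{Solid-like clusters}

\subsubsection{Energetics}
Fix a noncollinear structure $\mathbf X=(\mathbf x_1,\dots,\mathbf x_N)$ of distinct points, with inertia tensor $J_X$ and $Q=Q_X$. Let $G$ be the group of proper rotations that permute its points. An element $\gamma\in G$ acts on a set of displacements $\mathbf u$ by rotating and relabeling them; we write $\gamma\cdot\mathbf u$.

Let $U$ be the set of displacements with $|\mathbf u_i|<\delta$ that obey the Eckart conditions \cite{eckart}, $\sum_i\mathbf u_i=\sum_i\mathbf x_i\times\mathbf u_i=0$. The configurations $g(\mathbf X+\mathbf u)$, with $g\in SO(3)$ and $\mathbf u\in U$, form a {\it tube}. This tube, together with its relabeled copies, defines the solid isomer. We assume that it lies in $\Omega$.

We take $\delta$ less than half the smallest distance in $\mathbf X$, and small enough that
\begin{equation}
\eta=\delta\sqrt{N/J_{X,\min}}<1,
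\end{equation}
where $J_{X,\min}$ is the smallest principal moment. We also require that $(g,\mathbf u)$ and $(g',\mathbf u')$ give the same set of points only if $(g',\mathbf u')=(g\gamma^{-1},\gamma\cdot\mathbf u)$ for some $\gamma\in G$. This holds for small $\delta$ by the tubular neighborhood theorem. Bose wave functions of the isomer are then the functions on $SO(3)\times U$ that are invariant under this action of $G$.

A label $X$ marks quantities computed with Dirichlet walls on the tubes, and $E_X$ is the corresponding ground state energy. Let $\epsilon_1\le\epsilon_2\le\cdots$ be the $L=0$ excitation energies of labeled molecules in one tube, that is, the vibrational levels. Their thermal weight is measured by
\begin{equation}
\zeta=\sum_{k\ge1}\exp\Big[-\beta\epsilon_k\Big(\frac{1-\eta}{1+\eta}\Big)^2\Big].
\end{equation}

For a strictly rigid molecule, Bose statistics retains only the $G$-invariant rotational levels \cite{herzberg}. This rule has been used to interpret spectra of \ph2 rings around a dopant \cite{ring}. With $P_G=|G|^{-1}\sum_\gamma D(\gamma)$, we accordingly define
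\begin{gather}
z_L^G(\beta)=\tr P_Ge^{-\beta\lambda h_L(J_X)},\quad Z_G=\sum_L(2L+1)z_L^G,\nonumber\\
\rho_G=1-\frac{\lambda}{TQ_XZ_G}\sum_L(2L+1)L(L+1)z_L^G .
\label{rhoG}
\end{gather}
We write $z_L^1$ when $G$ is replaced by the trivial group.

We claim that, with $\beta_\pm=\beta/(1\mp\eta)^2$,
\begin{equation}
z_L^G(\beta_+)\le e^{\beta E_X}Z_L^X\le z_L^G(\beta_-)+\zeta\,z_L^1(\beta_-).
\label{sand}
\end{equation}

{\it Proof.} Let $\theta=g^{-1}dg$. The line element in the tube is $|\theta\times(\mathbf X+\mathbf u)+d\mathbf u|$. By the Eckart conditions,
\[
|\theta\times\mathbf X+d\mathbf u|^2=\theta\cdot J_X\theta+|d\mathbf u|^2,
\]
which is a product metric on $SO(3)\times U$. The remaining term obeys $|\theta\times\mathbf u|\le\eta(\theta\cdot J_X\theta)^{1/2}$. True lengths thus differ from product lengths by a factor between $1-\eta$ and $1+\eta$.

Let $\phi>0$ be the ground state in one tube. Being unique, it is invariant under rotations and under $G$, so $\phi^2d\mathbf R=dg\,d\nu(\mathbf u)$ for a $G$-invariant measure $\nu$. For $\psi=\phi\chi$,
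\[
\langle\psi|H-E_X|\psi\rangle=\lambda\int|\nabla\chi|^2\,dg\,d\nu .
\]
With the product metric, the right side would be the quadratic form of $H_{\rm rot}+H_{\rm vib}$. Here $H_{\rm rot}$ is the rigid top, and $H_{\rm vib}$ has the form $\lambda\int|\nabla_{\mathbf u}\chi|^2d\nu$. Therefore
\begin{equation}
\frac{H_{\rm rot}+H_{\rm vib}}{(1+\eta)^2}\le H-E_X\le\frac{H_{\rm rot}+H_{\rm vib}}{(1-\eta)^2}.
\label{forms}
\end{equation}

Applied to functions independent of $g$, this shows that the excited levels of $H_{\rm vib}$ are at least $(1-\eta)^2\epsilon_k$. Now apply the min-max principle to Eq.~(\ref{forms}) on the $G$-invariant functions of angular momentum $L$. The ground state of $H_{\rm vib}$ is constant and has zero energy, so it contributes exactly $z_L^G(\beta_\pm)$. The excited states contribute a nonnegative amount, which at $\beta_-$ is at most $\zeta z_L^1(\beta_-)$. This proves Eq.~(\ref{sand}). $\square$

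\subsubsection{Superfluidity}
The walls of the tube can be removed. Let
\[
w=Z^X\av Q^X/(Z\av Q)
\]
be the fraction of closed paths that never leave the isomer, each path being weighted by its mean $Q$. If $\mathbf X$ is chiral and $V$ is reflection invariant, we include the mirror image in the isomer. This doubles $Z^X$ and leaves $\rho_S^X$ unchanged.

\begin{theorem}
\label{t3}
(i) The isomer obeys Eq.~(\ref{sand}). In particular, $\rho_S^X\to\rho_G$ if $\eta,\zeta\to0$ at fixed $\mathbf X$ and $\lambda/T$.

(ii) The unconstrained cluster obeys
\begin{equation}
w\rho_S^X\le\rho_S\le w\rho_S^X+1-w .
\end{equation}

(iii) Suppose $V$ is smooth near $\mathbf X$, with positive definite Hessian on the Eckart displacements. Suppose also that, for every small $\delta$, the infimum of $V$ outside the isomer exceeds $V(\mathbf X)$. Then $\rho_S\to\rho_G$ as $\lambda\to0$ at fixed $\lambda/T$.
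\end{theorem}

{\it Proof.} (i) In the tube, $|\sqrt Q-\sqrt{Q_X}|\le\sqrt N\delta\le\eta\sqrt{Q_X}$. Insert this and Eq.~(\ref{sand}) into Eq.~(\ref{rho}), and use dominated convergence in the sums over $L$.

(ii) Path weights are positive, so $Z\av{A^2}\ge Z^X\av{A^2}^X$. The first form of Eq.~(\ref{rho}) then gives the lower bound. Walls raise every level, so $Z_L\ge Z_L^X$. The second form gives $1-\rho_S\ge w(1-\rho_S^X)$, which is the upper bound.

(iii) Fix a small $\delta$. We use two standard facts about a nondegenerate well as $\lambda\to0$ \cite{semi}. First, the harmonic approximation gives $E_X-V(\mathbf X)=O(\sqrt\lambda)$ and $\epsilon_1\ge c\sqrt\lambda$. Second, there is $c'>0$ such that eigenfunctions with energy below $V(\mathbf X)+c'$ have norm $O(e^{-c''/\sqrt\lambda})$ outside the tubes of width $\delta/2$.

Comparison with free particles bounds $\Tr e^{-[H-V(\mathbf X)]/T_1}$ by a power of $1/\lambda$, for any fixed $T_1$. Since $\beta\propto1/\lambda$, the sum of $e^{-\beta(E-E_X)}$ over levels with $E-E_X\ge c\sqrt\lambda$ tends to zero. The same is true if $\beta$ is multiplied by a constant. Hence $\zeta\to0$, and the levels above $V(\mathbf X)+c'$ are negligible in $Z$.

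The number of remaining levels is at most a power of $1/\lambda$. Multiplying their eigenfunctions by a smooth invariant cutoff gives trial functions for the isomer, with exponentially small errors in overlaps and energies. Thus $Z^X/Z\to1$, and $w\to1$ because $Q$ is bounded. Apply (ii) and Eq.~(\ref{sand}), and finally let $\delta\to0$. $\square$

For a spherical top with principal moment $J$, put $B=\lambda/J$ and $\tau=B/T$. Equation (\ref{rhoG}) becomes
\begin{equation}
\rho_G=1-\frac{2\tau}3\,\frac{\sum_L(2L+1)n_LL(L+1)e^{-\tau L(L+1)}}{\sum_L(2L+1)n_Le^{-\tau L(L+1)}},
\end{equation}
where $n_L=\tr P_G$. A few terms suffice to find the temperature $T_{1/2}$ at which $\rho_G$ drops to $1/2$:
\begin{center}
\begin{tabular}{lcc}
\hline
$G$&lowest allowed $L>0$&$T_{1/2}/B$\\
\hline
trivial&1&0.57\\
tetrahedral&3&3.5\\
octahedral&4&5.6\\
icosahedral&6&10.4\\
\hline
\end{tabular}
\end{center}
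Distinguishable molecules always follow the first row, so the enhancement is entirely an exchange effect. The only permutations available in the tube are those induced by $G$. An icosahedral cluster of any size thus becomes superfluid with no exchange cycle longer than five.

The following numbers are values in the rigid limit. They are not certified for real hydrogen, where $\eta$ is not very small.

A centered icosahedron of radius $d$ has $J=8d^2$. For (\od2)$_{13}$ with $d=3.6$ \AA, this gives $B=0.058$ K and $\rho_G(0.5\,{\rm K})=0.71$, compared with 0.02 for distinguishable molecules. Rigid rotation alone can therefore produce a substantial response at this size and temperature, as was seen in Ref.~\cite{mb07}.

A 55-site Mackay icosahedron of radial spacing $d$ has $J=97.9\,d^2$. For (\ph2)$_{55}$ with this structure and $d=3.7$ \AA, we find $T_{1/2}=0.093$ K and $\rho_G(0.05\,{\rm K})=0.97$. Simulations of smaller clusters have already reached such temperatures \cite{mb08}.

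Rigid rotation does not explain every case. For (\ph2)$_{26}$, where $B\approx0.025$ K \cite{mb11}, tetrahedral symmetry would give $T_{1/2}\approx0.09$ K. This is still below the simulated crossover.

\subsubsection{Quantum melting}
A solid has a band of rotational levels, and hence an entropy $\sim\ln Z_G$, which a superfluid drop lacks. We show that this entropy suffices to freeze a cluster on heating. A similar effect is known for bulk {\it distinguishable} particles, where the entropy is $\ln N!$ \cite{bpps}.

Choose structures $\mathbf X$ whose principal moments are all of order $N^{5/3}$, with $|G|$ bounded. The model has no cavity, and has an impenetrable wall on the boundary of each tube. Outside the tubes,
\[
V=\frac{\omega^2Q}{4\lambda},\qquad\omega=\frac{3(N-1)\lambda}{Q_X}.
\]
This is a harmonic attraction between all pairs, and describes a Bose condensed drop. The value of $\omega$ makes the mean $Q$ in its ground state equal to $Q_X$, so that liquid and solid have the same size.

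Inside the tubes $V$ is constant. We choose the constant so that $E_X$ exceeds the harmonic ground state energy by
\[
\Delta=\tfrac32T_m\ln N,\qquad T_m=x\omega,
\]
with any fixed $x>0$. Let $p$ be the probability that the cluster is solid, that is, inside a tube.

\begin{theorem}
\label{t4}
Let $\delta\to0$, and then $N\to\infty$ at fixed $T/T_m>0$. For bosons,
\begin{align*}
p&\to0,&\rho_S&\to1&&\text{if } T<T_m,\\
p&\to1,&\rho_S&\to0&&\text{if } T>T_m .
\end{align*}
For distinguishable molecules, $p\to1$ in both cases, and melting occurs only at $T\simeq3T_m/(2N)$.
\end{theorem}

{\it Proof.} As $\delta\to0$, the tubes shrink to finitely many orbits of codimension $3N-6\ge3$, which Brownian paths almost surely avoid. By monotone convergence, the exterior partition function and mean $Q$ tend to those of the harmonic system. Each exterior $Z_L$ is bounded by its harmonic value, so these converge too, and so does $\av{\mathbf L^2}$.

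Inside a tube, the $L=0$ metric and volume element are flat up to factors $1+O(\eta)$. Hence $\epsilon_k\ge\lambda(b_k-b_0)/2\delta^2$ for small $\delta$, where $b_0<b_1\le\cdots$ are the Dirichlet eigenvalues of the fixed convex set $U/\delta$. Thus $\zeta\to0$, and Eq.~(\ref{sand}) gives
\begin{equation}
\frac p{1-p}=\frac{e^{-\beta\Delta}Z_G}{Y},\qquad Y=\sum_kg_kq^k .
\label{odds}
\end{equation}
Here $q=e^{-\beta\omega}$, and $g_k$ counts the Bose states of the liquid with $k$ oscillator quanta.

These states are among those of an ideal Bose gas in a harmonic trap. Therefore, coefficient by coefficient and uniformly in $N$,
\[
1\le Y\le\prod_{j\ge1}(1-q^j)^{-(j+1)(j+2)/2}.
\]
The product converges for all $q<1$, so $Y$ and all moments of $k$ remain bounded. A state with $k$ quanta has $L\le k$. By the virial theorem, its mean $Q$ is $Q_X[1+2k/(3N-3)]$. Since $\lambda/TQ_X$ is of order $1/N$, Eq.~(\ref{rho}) shows that the liquid has superfluid fraction $1-O(1/N)$.

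Because $\lambda/TQ_X\to0$, the solid is a top in its classical limit \cite{herzberg}. That is, $\rho_G\to0$ and
\begin{equation}
Z_G\simeq|G|^{-1}(\pi\det J_X)^{1/2}(T/\lambda)^{3/2},
\label{cl}
\end{equation}
which is of order $N^{3/2}$. The ratio in Eq.~(\ref{odds}) is thus of order $N^{(3/2)(1-T_m/T)}$. The two components have asymptotically equal $\av Q$, so $\rho_S=1-p+o(1)$. This proves the statement for bosons.

For distinguishable molecules there are $N!/|G|$ separate tubes. Equation (\ref{odds}) becomes
\[
\frac p{1-p}=\frac{N!}{|G|}\,Z_1\,e^{-\beta\Delta}(1-q)^{3N-3},
\]
where $Z_1$ is $Z_G$ for the trivial group. At fixed $T/T_m$, the logarithm of this ratio is $N\ln N+O(N)$. At $T=3yT_m/(2N)$ with $y$ fixed, it is $(1-1/y)N\ln N+O(N)$, which changes sign at $y=1$. $\square$

Part of this argument applies to any potential. Let $\Delta=E_X-E_0$. Since $Z\ge e^{-\beta E_0}$, Eq.~(\ref{sand}) gives
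\begin{equation}
Z^X/Z\le e^{-\beta\Delta}\big[Z_G(\beta_-)+\zeta Z_1(\beta_-)\big],
\end{equation}
with an extra factor 2 if a mirror image is included. When vibrations are frozen, a solid can therefore be populated only if $\Delta\lesssim T\ln Z_G$.

As an estimate, take $J\approx400$ \AA$^2$ for (\ph2)$_{23}$. Equation (\ref{cl}) gives $Z_G\approx340/|G|$ at 1 K, so $\Delta$ cannot much exceed 6 K for the whole cluster. This agrees with the observation that coexisting forms have nearly equal total energies, although their potential energies differ by several K per molecule \cite{mb11}. It also suggests why quantum melting is seen at only a few sizes.

\section{CONCLUSIONS}
\label{concl}
We have proved that a hydrogen cluster of any size is superfluid below an explicit temperature, whatever the intermolecular potential. The limiting sizes found in simulations thus reflect the temperatures explored. For compact, nonspherical clusters the onset of complete superfluidity scales as $N^{-5/3}$. For solid clusters the crossover is determined by the inertia tensor and the point group, and the most symmetric structures are the most superfluid. In a solvable model, the rotational levels of the solid also produce quantum melting.

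These results have limits. The unconditional temperature in Eq.~(\ref{cav}) is in the mK range at the sizes of experimental interest. It does not account for the response of small liquid clusters near 1 K, which Eq.~(\ref{heat}) addresses only if the thermal energy is known. Quantum melting has been proved for a model with a many-body potential, and not for the Silvera--Goldman interaction. The rigid-limit prediction for icosahedral (\ph2)$_{55}$ remains to be tested by simulation.

\end{document}
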